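\documentclass[a4paper]{article}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
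\title{Eigenvector entropy and level compressibility \\ for the Anderson model and critical Gaussian ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sum rule for random Hermitian matrices of size $N$ with Gaussian diagonal disorder: the mean entropy of the eigenvectors at a given energy, plus the logarithmic integral of the level compressibility over the scales from $1/N$ to $1$, equals $\log N+\bigO(1)$. This gives the relation $\chi+D_1/d=1$ conjectured by Bogomolny and Giraud, without further hypotheses if $\chi$ is averaged over scales, and in its usual form whenever the compressibility has a scale-independent limit. The result holds for the Anderson model in every dimension, at every energy and disorder strength, and for the critical power-law banded and ultrametric ensembles at every coupling.

The main step is to show that the density of states is only weakly correlated with the eigenvalue counting function. For this, we prove that averaging over a Gaussian potential acts on the resolvent like an absorption of strength $\eta$, up to an error smaller than any power of $\eta$ at sites whose self-energy is not too large.
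\end{abstract}

\noindent
{\small{\sc AMS Subject Classification (2020)}: 60B20, 82B44, 47B80, 81Q50.}

\noindent
{\small{\sc Keywords}: Anderson transition, Multifractality, Number variance, Spectral rigidity, Power-law random banded matrices, Ultrametric ensemble.}

\section{Introduction and statement of results}

A basic problem in the theory of disordered quantum systems is to decide what the eigenvalues of a random matrix reveal about its eigenvectors. Two examples mark the extremes. Write
\[
S(u)=-\sum_{k}|u(k)|^2\log|u(k)|^2
\]
for the entropy of a unit vector, and $\cN(\Delta)$ for the number of eigenvalues in an interval $\Delta$. In the Gaussian Unitary Ensemble of size $N$, the eigenvectors have mean entropy $\log N+\bigO(1)$, and $\Var\cN(\Delta)$ grows only like the logarithm of $\E\cN(\Delta)$. For a diagonal matrix with independent Gaussian entries, the entropy is zero, and $\Var\cN(\Delta)\sim\E\cN(\Delta)$ for short intervals.

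Critical systems are expected to lie between these extremes, see \cite{AZKS} and the review \cite{EM}. For a $d$-dimensional system with $N$ sites, one defines the \textit{level compressibility} $\chi$ and the \textit{information dimension} $D_1$ by
\begin{equation}\label{informal}
\Var\cN(\Delta)\approx\chi\,\E\cN(\Delta)\quad\mbox{for }1\ll\E\cN(\Delta)\ll N,\qquad\quad \E S(u)\approx\frac{D_1}{d}\log N .
\end{equation}
The main example is the Anderson model at a mobility edge. The standard one-dimensional examples are the critical power-law random banded matrices \cite{MFDQS} and the critical ultrametric ensemble \cite{FOR}.

Chalker, Kravtsov and Lerner \cite{CKL} proposed the relation $2\chi+D_2/d=1$, where $D_2$ is the fractal dimension associated with $\sum_k|u(k)|^4$. It was later found to fail when multifractality is strong \cite{ME}. Bogomolny and Giraud \cite{BG} then conjectured that the correct relation is
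\begin{equation}\label{BGconj}
\chi+\frac{D_1}{d}=1 .
\end{equation}
They checked \eqref{BGconj} to leading order in perturbation theory and numerically, for the power-law, ultrametric and Ruijsenaars--Schneider ensembles, and they compared it with numerical data for the three-dimensional Anderson model; see also \cite{BG2}. The conjecture continues to be tested numerically \cite{DVH}. We are not aware of a proof in the literature for the Anderson model or for the two Hermitian critical ensembles.

\medskip

In this paper, we will derive \eqref{BGconj} for these three models from a sum rule which holds at finite $N$, with a bounded error. The proof needs no information on whether the eigenvectors are localized, extended or critical. It therefore applies at a mobility edge, although the location of that edge and the values of $\chi$ and $D_1$ are not known.

\paragraph{General sum rule.}
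Let $\Lambda$ be a set of $N\geq2$ sites with a metric $\dist$. We consider Hermitian matrices indexed by $\Lambda$ of the following form.

\begin{assumptions}\label{ass}
We have $H=A+V$, where $V$ is diagonal with independent standard normal entries $V_k$. The Hermitian matrix $A$ is independent of $V$, and its entries are independent up to Hermitian symmetry. For some $K\geq1$, one of the following holds.
\begin{enumerate}
\item[(A)] For some $d\geq1$, every ball of radius $r\geq1$ has at most $Kr^d$ sites. Moreover $|A_{ij}|\leq K$, and $A_{ij}=0$ if $\dist(i,j)>1$. The entries may be deterministic.
\item[(B)] We have $d=1$ and $\Lambda=\Z/N\Z$ with the periodic distance. For $i\neq j$, the variables $A_{ij}$ and $-A_{ij}$ have the same law, and for all $i,j$,
\[
\E\exp\big(K^{-2}(1+\dist(i,j))^2|A_{ij}|^2\big)\leq2 .
\]
\end{enumerate}
\end{assumptions}

The eigenvalues $\lambda_\alpha$ of $H$ are almost surely simple, and we write $u_\alpha$ for the normalized eigenvectors. Let $n(E)$ be the density of the measure $\E\sum_\alpha\delta_{\lambda_\alpha}$. If $F_\alpha$ is a bounded quantity attached to the $\alpha$-th eigenpair, its mean $\langle F\rangle_E$ at energy $E$ is defined by requiring that, for bounded measurable $f$,
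\[
\E\sum_\alpha f(\lambda_\alpha)F_\alpha=\int f(E)\,\langle F\rangle_E\,n(E)\,dE .
\]
The two quantities of interest are
\begin{equation}\label{defs}
\cS_N(E)=\langle S(u)\rangle_E,\qquad
\chi_N(E,\epsilon)=\big\langle\cN([\lambda-\epsilon,\lambda+\epsilon])\big\rangle_E-\E\cN([E-\epsilon,E+\epsilon]).
\end{equation}
The average $\overline V=N^{-1}\sum_kV_k$ is Gaussian and independent of $H-\overline V$. Hence $n$, $\cS_N$ and $\chi_N(\cdot,\epsilon)$ have versions which are continuous in $E$, and we use these versions.

The function $\chi_N(E,\epsilon)$ is the compressibility at scale $\epsilon$. For a stationary point process, the same expression equals the derivative of $\Var\cN([0,\epsilon])$ with respect to $\E\cN([0,\epsilon])$.

\begin{theorem}\label{thm:main}{\bf (Sum rule)}
Under Assumptions \ref{ass}, there is a constant $C$, depending only on $K$ and $d$, such that for all $|E|\leq K$ we have $\sup_{\epsilon>0}|\chi_N(E,\epsilon)|\leq C$ and
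\begin{equation}\label{sumrule}
\left|\,\cS_N(E)+\int_{1/N}^1\chi_N(E,\epsilon)\frac{d\epsilon}{\epsilon}-\log N\,\right|\leq C .
\end{equation}
\end{theorem}

In \cite{BG}, both quantities are averaged over an energy window, and $\chi$ is read off from the number variance. To state the sum rule in these terms, let $J$ be a compact interval of positive length and set
\[
\cS_N(J)=\frac{\E\sum_{\lambda_\alpha\in J}S(u_\alpha)}{\E\cN(J)},\qquad
\chi_N(J,\epsilon)=\frac{1}{\epsilon\,\E\cN(J)}\int_J\Var\cN([x,x+\epsilon])\,dx .
\]

\begin{theorem}\label{thm:var}{\bf (Sum rule for the number variance)}
Under Assumptions \ref{ass}, there is a constant $C$, depending only on $K$, $d$ and $J$, such that $\sup_{0<\epsilon\leq1}\chi_N(J,\epsilon)\leq C$ and
\[
\left|\,\cS_N(J)+\int_{1/N}^1\chi_N(J,\epsilon)\frac{d\epsilon}{\epsilon}-\log N\,\right|\leq C .
\]
\end{theorem}

\begin{corollary}\label{cor:BG}{\bf (The Bogomolny--Giraud relation)}
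Consider matrices of size $N\to\infty$ which satisfy Assumptions \ref{ass} with fixed $K$ and $d$, and let $E_N$ be a bounded sequence. Then
\begin{equation}\label{avg}
\int_0^1\chi_N(E_N,N^{-t})\,dt+\frac{\cS_N(E_N)}{\log N}=1+\bigO\Big(\frac1{\log N}\Big).
\end{equation}
In particular, suppose that $\chi_N(E_N,N^{-t})\to\chi$ for every $t\in(0,1)$. Then the limit $D_1=\lim d\,\cS_N(E_N)/\log N$ exists, and $\chi+D_1/d=1$. The same statements hold with a window $J$ in place of $E_N$.
\end{corollary}
\begin{proof}
Substitute $\epsilon=N^{-t}$ in the sum rules, divide by $\log N$, and use dominated convergence.
\end{proof}

\begin{remark}
The definition \eqref{informal} presupposes that a single number $\chi$ describes all intermediate scales. We do not prove this scale invariance, and \eqref{avg} does not require it. It is needed if one wants to identify the average in \eqref{avg} with the iterated limit $\lim_{L\to\infty}\lim_{N\to\infty}\chi_N(E,L/N)$. Our results also do not cover the unitary Ruijsenaars--Schneider ensemble, or potentials without a Gaussian component.
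\end{remark}

\begin{remark}
Multiplying $H$ by a positive constant changes the integral in \eqref{sumrule} by $\bigO(1)$, because $\chi_N$ is bounded. The results therefore hold for any fixed positive variance of the $V_k$.
\end{remark}

\paragraph{The relation for the Anderson model.}
Let $\Lambda$ be a box or a torus in $\Z^d$, let $\mathsf T$ be its adjacency matrix, and let $H=\mathsf T+\sigma V$ with $\sigma>0$. Then $H/\sigma$ satisfies (A). Thus Corollary \ref{cor:BG} holds in every dimension, at every energy and at every disorder strength. Magnetic phases on the edges are allowed. Since $A$ may have a random diagonal, one can also take any bounded i.i.d.\ potential plus an arbitrarily weak Gaussian one.

\begin{remark}
By \eqref{avg}, the eigenvectors have asymptotically maximal entropy if and only if the averaged compressibility tends to $0$. They have entropy $o(\log N)$ if and only if it tends to the Poisson value $1$. When the exponents exist, the formula of \cite{CKL} holds exactly when $d-D_2=2(d-D_1)$.
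\end{remark}

\paragraph{The relation for the power-law and ultrametric ensembles.}
Both ensembles consist of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices with independent centered Gaussian entries. In the critical power-law banded ensemble with parameter $b>0$,
\[
\E H_{ii}^2=\frac1\beta,\qquad \E|H_{ij}|^2=\frac12\Big(1+\frac{|i-j|^2}{b^2}\Big)^{-1}\quad(i\neq j),
\]
where $|i-j|$ may be replaced by $\frac N\pi|\sin\frac{\pi(i-j)}N|$. In the critical ultrametric ensemble, the sites are $0,\ldots,N-1$ with $N$ a power of $2$, and
\[
\E H_{ii}^2=1,\qquad \E|H_{ij}|^2=g^2\,4^{1-m(i,j)}\quad(i\neq j),
\]
where $g>0$ and $2^{m(i,j)}$ is the length of the smallest dyadic interval containing $i$ and $j$. After rescaling, both ensembles satisfy (B). Thus Corollary \ref{cor:BG} holds for every $b>0$ and every $g>0$, in both symmetry classes.

\paragraph{Outline of the proofs of Theorems \ref{thm:main} and \ref{thm:var}.}
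The weight $|u_\alpha(k)|^2$ is a ratio of two products of eigenvalue differences, one for $H$ and one for a minor of $H$; see \cite{DPTZ} for the history of this identity. In Section \ref{sec:sumrule} we take its logarithm and apply spectral averaging \cite{Wegner,SW}. This gives \eqref{sumrule} up to a covariance between a regularized density of states and a linear statistic of the eigenvalues. We need this covariance to be $\bigO(N)$, which is the content of Proposition \ref{prop:cov}.

To prove the proposition, we show that after averaging over the disorder in a region, the density of states inside it hardly depends on the disorder outside. For a Cauchy potential, such averaging is the same as adding an imaginary potential, by an observation of Lloyd \cite{Lloyd}. For a Gaussian potential, one can shift the contours of integration, as in the strong disorder analysis of \cite{CFS}. At bounded cost, this only produces an absorption $R^{-1/2}$ on $R$ sites, which is not enough for our estimates.

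In Section \ref{sec:abs} we obtain a much stronger absorption. We write the Gaussian law as the convolution of a narrow Cauchy law with a signed measure, and remove the negative part of this measure by matching moments at infinity. This one-site problem is solved in Appendix \ref{app}. Case (A) then follows in Section \ref{sec:A} from a Combes--Thomas estimate \cite{CT}. Case (B) is treated in Section \ref{sec:B}. There we show that the influence of the exterior on a block is much smaller than the square root of its volume, a comparison in the spirit of Aizenman and Wehr \cite{AW}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:var}}\label{sec:sumrule}

Throughout, $|E|\leq K$, and $C,c>0$ denote constants depending only on $K$ and $d$ unless stated otherwise. We write $\rho$ for the standard normal density, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $|\cdot|_q$ for the $\ell^q$ norm of a vector. Vectors with nonnegative entries are identified with diagonal matrices.

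Let $H^{(k)}$ be $H$ with row and column $k$ removed, and let $a_k=(A_{lk})_{l\neq k}$. Schur's formula for $G(z)=(H-z)^{-1}$ reads
\begin{equation}\label{schur}
\frac1{G_{kk}(z)}=\frac{\det(H-z)}{\det(H^{(k)}-z)}=V_k-\Sigma_k(z),\qquad \Sigma_k(z)=z-A_{kk}+a_k^*(H^{(k)}-z)^{-1}a_k .
\end{equation}
The self-energy $\Sigma_k$ does not depend on $V_k$. For fixed real $E$, the number $\Sigma_k(E)$ is almost surely finite and real, and we set
\[
w_k=\rho(\Sigma_k(E))\in[0,1].
\]
In both cases of Assumptions \ref{ass}, we have
\begin{equation}\label{row}
\PP\big(|A_{kk}|+|a_k|_{4/3}>t\big)\leq Ce^{-ct^2}.
\end{equation}
This is clear in case (A). In case (B), Minkowski's inequality bounds the $L^q$ norm of $|a_k|_{4/3}$ by $(\sum_l\|A_{lk}\|_q^{4/3})^{3/4}\leq C\sqrt q$ for $q\geq2$, which implies \eqref{row}.

We will often use two elementary facts. First, let $G=X^{-1}$, where $\im X=(X-X^*)/2i\leq-\gamma$ for a diagonal matrix $\gamma\geq0$. Then $\im G=G^*(-\im X)G=G(-\im X)G^*$, so
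\begin{equation}\label{ward}
G^*\gamma G\leq\im G,\qquad G\gamma G^*\leq\im G .
\end{equation}
Write $[a]_\gamma=\sum_l|a_l|^2/\gamma_l$, with $0/0=0$. By \eqref{ward} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ward2}
\max\big(|a^*Gb|^2,|b^*Ga|^2\big)\leq[a]_\gamma\,|b^*Gb|,\qquad\mbox{and hence}\qquad|a^*Ga|\leq[a]_\gamma .
\end{equation}
The vector $\gamma^a$ with entries $(|a_l|/|a|_{4/3})^{2/3}$, where $\gamma^0=0$, satisfies
\begin{equation}\label{gammaa}
|\gamma^a|_2\leq1,\qquad[a]_{\gamma^a}=|a|_{4/3}^2 .
\end{equation}
Secondly, let $\xi$ be a standard normal vector, and let $F$ be bounded and holomorphic on a product of closed lower half-planes. Shifting the contours of integration gives, for $s>0$ and $\gamma\geq0$,
\begin{equation}\label{shift}
|\E F(s\xi)|=\Big|\E\big[F(s\xi-i\gamma)\,e^{i\gamma\cdot\xi/s+|\gamma|_2^2/2s^2}\big]\Big|\leq e^{|\gamma|_2^2/2s^2}\,\E|F(s\xi-i\gamma)| .
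\end{equation}

We begin with spectral averaging. Let $H^{k,E}$ be the matrix $H$ with $V_k$ replaced by $\Sigma_k(E)$.

\begin{lemma}\label{lem:avg}
For every site $k$ and every nonnegative measurable function $F$,
\[
\E\sum_\alpha|u_\alpha(k)|^2F(\lambda_\alpha,H)=\int_\R\E\big[\rho(\Sigma_k(E))F(E,H^{k,E})\big]\,dE .
\]
\end{lemma}
\begin{proof}
Condition on everything except $V_k$. The rational function $\Sigma_k$ maps each interval between consecutive poles, including the unbounded ones, increasingly onto $\R$. By \eqref{schur}, the eigenvalues with $u_\alpha(k)\neq0$ are the solutions of $\Sigma_k(\lambda)=V_k$, and $|u_\alpha(k)|^2=1/\Sigma_k'(\lambda_\alpha)$. Substitute $V_k=\Sigma_k(E)$ on each interval.
\end{proof}

Summing over $k$, we get $n(E)=\sum_k\E w_k\leq N$ for almost every $E$. The same upper bound holds for the density of states of $H^{(k)}$.

\begin{lemma}\label{lem:tail}
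For $0\leq y\leq1$ and $t>0$, we have $\PP(|\Sigma_k(E+iy)|>t)\leq C/t$. Consequently, $n(E)\geq cN$.
\end{lemma}
\begin{proof}
Let $y>0$, $x=a_k^*(H^{(k)}-E-iy)^{-1}a_k$ and $F=x/(x+it)$. Since $\im x\geq0$, we have $|F|\leq\min(1,|x|/t)$ and
\begin{equation}\label{reF}
\re F=\frac{|x|^2+t\im x}{|x+it|^2}\geq\frac14\one_{|x|\geq t}.
\end{equation}
Condition on $A$ and apply \eqref{shift} with $s=1$ and $\gamma=\gamma^{a_k}$. By \eqref{ward2} and \eqref{gammaa}, $|\E F|\leq e^{1/2}\,\E|a_k|_{4/3}^2/t$. The tail bound now follows from \eqref{row}, and it extends to $y=0$ by Fatou's lemma. It implies that $\E w_k\geq c$.
\end{proof}

The next estimate is the core of the paper. It is proved in Sections \ref{sec:abs}--\ref{sec:B}.

\begin{proposition}\label{prop:cov}
There is an exponent $q\in[2,\infty)$, depending only on $K$ and $d$, with the following property. Let $\Phi$ be a bounded real function of $H$. Suppose that for each $k$ there is a function $\Phi^{(k)}$ of $H^{(k)}$ with $\|\Phi-\Phi^{(k)}\|_q\leq1$. Then
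\[
\Big|\Cov\Big(\sum_kw_k,\Phi\Big)\Big|\leq CN,\qquad\mbox{and hence}\qquad\sum_k\E\big[w_k(\Phi^{(k)}-\E\Phi)\big]=\bigO(N).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By continuity, it suffices to prove each bound for almost every $E$.

Let $\Delta$ be an interval. By interlacing, the numbers of eigenvalues of $H$ and of $H^{k,E}$ in $\Delta$ each differ by at most $1$ from that of $H^{(k)}$. Proposition \ref{prop:cov} with $\Phi=\cN(\Delta)$ and Lemma \ref{lem:tail} thus give
\begin{equation}\label{Dbound}
D(E;\Delta):=\frac1{n(E)}\sum_k\E\Big[w_k\big(\Tr\one_\Delta(H^{k,E})-\E\cN(\Delta)\big)\Big]=\bigO(1),
\end{equation}
uniformly in $\Delta$. By Lemma \ref{lem:avg}, $\chi_N(E,\epsilon)=D(E;[E-\epsilon,E+\epsilon])$. This proves the first claim.

For the second claim, decompose $\log|x|=\phi_1(x)-\phi(x)-\phi_0(x)$, where
\[
\phi_1(x)=\log_+|x|,\qquad\phi(x)=\int_{1/N}^1\one_{|x|\leq\epsilon}\frac{d\epsilon}\epsilon,\qquad\phi_0(x)=\log_+\frac1{N|x|}.
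\]
Set $\Phi=\Tr\phi(H-E)$ and $\Phi^{(k)}=\Tr\phi(H^{(k)}-E)$. The function $\psi(x)=\log_+|x|-\log|x-i|$ is bounded and has finite total variation, and
\[
\phi_1(x)=\log|x-i|+\psi(x),\qquad\phi(x)=\log|x-i|-\log|x-i/N|+\psi(x)-\psi(Nx).
\]
By interlacing, the traces of $\psi(\,\cdot-E)$ and $\psi(N(\,\cdot-E))$ change by $\bigO(1)$ when a row and column are removed. Hence, by \eqref{schur},
\[
\Phi-\Phi^{(k)}=\log|V_k-\Sigma_k(E+i)|-\log|V_k-\Sigma_k(E+i/N)|+\bigO(1).
\]
The positive parts of these logarithms have bounded moments by Lemma \ref{lem:tail}. So do the negative parts, since $V_k$ has a bounded density and is independent of $\Sigma_k$. Thus $\|\Phi-\Phi^{(k)}\|_q\leq C$, and Proposition \ref{prop:cov} gives
\begin{equation}\label{covused}
\sum_k\E[w_k\Phi^{(k)}]=n(E)\,\E\Phi+\bigO(N).
\end{equation}

Almost surely, $E$ is a simple eigenvalue of $H^{k,E}$. Let $u$ be its normalized eigenvector, and let $\mu_1,\ldots,\mu_{N-1}$ be the other eigenvalues. Taking the residue at $E$ in \eqref{schur} gives
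\[
|u(k)|^{-2}=\frac{\prod_j|\mu_j-E|}{|\det(H^{(k)}-E)|}.
\]
Since $\phi(0)=\log N$ and $\phi_1(0)=0$, it follows that
\begin{equation}\label{pointwise}
\log|u(k)|^{-2}+\Tr\phi(H^{k,E}-E)-\log N=\Phi^{(k)}+e_0+e_1,
\end{equation}
where
\[
e_0=\Tr\phi_0(H^{(k)}-E)-\sum_j\phi_0(\mu_j-E),\qquad e_1=\Tr\phi_1(H^{k,E}-E)-\Tr\phi_1(H^{(k)}-E).
\]
Interlacing matches the $\mu_j$ bijectively with eigenvalues of $H^{(k)}$ which are at least as close to $E$. Therefore $0\leq e_0\leq\Tr\phi_0(H^{(k)}-E)$, and $\E e_0\leq N\int\phi_0=2$. Next,
\[
e_1=\log|\Sigma_k(E)-\Sigma_k(E+i)|+\bigO(1).
\]
This logarithm is nonnegative because $\im\Sigma_k(E+i)\geq1$, so $\E|e_1|\leq C$ by Lemma \ref{lem:tail}.

We multiply \eqref{pointwise} by $w_k$, take expectations and sum over $k$. By Lemma \ref{lem:avg} and \eqref{covused},
\[
n(E)\Big(\cS_N(E)+\langle\Tr\phi(H-\lambda)\rangle_E-\log N\Big)=n(E)\,\E\Phi+\bigO(N).
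\]
By the definition of $\phi$, the difference $\langle\Tr\phi(H-\lambda)\rangle_E-\E\Phi$ is the integral in \eqref{sumrule}. Dividing by $n(E)\geq cN$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Enlarge $K$ so that $J+[-1,1]\subset[-K,K]$, and let $\epsilon\leq1$. Lemma \ref{lem:avg} gives $\Var\cN(\Delta)=\int_\Delta n(E)D(E;\Delta)\,dE$. The regions
\[
\{(x,E):x\in J,\ 0\leq E-x\leq\epsilon\}\qquad\mbox{and}\qquad\{(x,E):E\in J,\ 0\leq E-x\leq\epsilon\}
\]
differ by a set of area at most $\epsilon^2$. Moreover, $D(E;\cdot)$ is a signed measure, and for every real $\lambda$,
\[
\int_{E-\epsilon}^E\one_{[x,x+\epsilon]}(\lambda)\,dx=(\epsilon-|\lambda-E|)_+=\int_0^\epsilon\one_{|\lambda-E|\leq t}\,dt .
\]
Using \eqref{Dbound}, we conclude that
\[
\chi_N(J,\epsilon)=\int_J\frac{n(E)}{\E\cN(J)}\,\frac1\epsilon\int_0^\epsilon\chi_N(E,t)\,dt\,dE+\bigO\Big(\frac{\epsilon}{|J|}\Big).
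\]
In particular, $\chi_N(J,\epsilon)$ is bounded. Finally,
\[
\int_{1/N}^1\frac{d\epsilon}{\epsilon^2}\int_0^\epsilon\chi_N(E,t)\,dt=\int_0^1\chi_N(E,t)\big(\min(N,t^{-1})-1\big)\,dt=\int_{1/N}^1\chi_N(E,t)\frac{dt}t+\bigO(1).
\]
The result follows by averaging \eqref{sumrule} over $J$ with the weight $n(E)/\E\cN(J)$.
\end{proof}

\section{Gaussian disorder as absorption}\label{sec:abs}

In this section, we replace real Gaussian potentials by potentials with imaginary part $-\eta$. The replacement at one site is provided by the following lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:onesite}
For every $M>0$, there are $s\in(0,\frac12)$ and $\kappa,\eta_0>0$ such that the following holds. For each $\eta\in(0,\eta_0)$, there is a real random variable $U$ such that, with $\xi$ an independent standard normal variable and
\[
\widetilde V=U+s\xi-i\eta,\qquad\delta(\Sigma)=\int\frac{\rho(v)\,dv}{v-\Sigma}-\E\frac1{\widetilde V-\Sigma},
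\]
we have
\begin{equation}\label{onesite}
(1+\im\Sigma)\,|\delta(\Sigma)|\leq\eta^M+\eta^{1/2}\,\one_{|\Sigma|>\kappa\sqrt{\log(1/\eta)}},\qquad\im\Sigma>0 .
\end{equation}
\end{lemma}

To use \eqref{onesite}, we must keep the self-energies small. Nearby sites will be handled by a contour shift. In case (B), distant sites are handled by the next lemma. Define
\[
\omega(t)=t\log(2+1/t),\qquad\omega(0)=0 .
\]
This function is increasing and concave on $[0,\infty)$.

\begin{lemma}\label{lem:far}
Let $X$ be a deterministic matrix with $\im X<0$, let $O$ be a subset of its indices, and let $G=(X+V\one_O)^{-1}$. Let $b$ be a vector supported on $O$ and independent of $V$, whose entries are independent and symmetrically distributed. Then
\[
\PP(|b^*Gb|>1)\leq C\sum_{l\in O}\E\,\omega(|b_l|^2).
\]
\end{lemma}
\begin{proof}
Condition on $\theta_l=|b_l|^2$. Let $x=b^*Gb$ and $F=x/(x+i)$. By \eqref{reF}, it suffices to bound $\E\re F$.

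Replacing $V_l$ by $V_l-i\theta_l$ changes $\E F$ by at most $C\theta_l$. For $\theta_l>1$ this holds because $|F|\leq1$. For $\theta_l\leq1$ it follows from a contour shift, since $\int|\rho(v+i\theta_l)-\rho(v)|\,dv\leq C\theta_l$. We make this replacement successively for all $l\in O$, and keep the same notation.

Write $x=x_1+x_2$ with $x_1=\sum_l\theta_lG_{ll}$, and let $\E_b$ denote the average over $b$. By the symmetry of the $b_l$ and \eqref{ward},
\[
\E_b\,x_2=0,\qquad\E_b|x_2|^2\leq2\sum_{l,l'}\theta_l\theta_{l'}|G_{ll'}|^2\leq2\im x_1 .
\]
Since $\re F\leq\min(1,|x|^2)+\im x$, we obtain $\E_b\re F\leq C|x_1|$. Finally, $G_{ll}=1/(V_l-\zeta)$, where $\zeta$ is independent of $V_l$ and $\im\zeta\geq\theta_l$. Hence $\theta_l\,\E|G_{ll}|\leq C\omega(\theta_l)$.
\end{proof}

We now fix $M$, and we let constants depend on $M$ in the rest of this section. For small $\eta$, put
\[
h=\min(\kappa/4,s/2)\sqrt{\log(1/\eta)} .
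\]
Let $\emptyset\neq I\subset B\subset\Lambda$. We call a site $j\in I$ \textit{good} if
\begin{equation}\label{good}
|A_{jj}|\leq h\qquad\mbox{and}\qquad|a_j\one_B|_{4/3}\leq h,
\end{equation}
and \textit{bad} otherwise. Let $\widetilde H$ be obtained from $H$ by replacing $V_j$, at every good site, by an independent copy of $\widetilde V$.

We write $\E_B$ for the conditional expectation given those entries of $A$ and $V$ which have both indices outside $B$. In particular, $\E_B$ averages over the couplings between $B$ and its complement, and over the copies of $\widetilde V$.

\begin{lemma}\label{lem:abs}
Let $p=\max_{j\in I}\sum_{l\notin B}\E\,\omega(|A_{lj}|^2)$, and suppose that either $p=0$ or (B) holds. Let $Q$ be a deterministic diagonal matrix with $0\leq Q\leq\one_I$, and let $z=E+iy$ with $0<y\leq1$. For $\eta$ smaller than a constant,
\[
\Big\|\E_B\Tr Q\big((H-z)^{-1}-(\widetilde H-z)^{-1}\big)\Big\|_1\leq C\eta^{-1/4}|I|^{3/2}\big(\eta^M+\eta^{1/2}p\big).
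\]
\end{lemma}
\begin{proof}
Condition on $A$ and on the $V_l$ with $l\notin B$, and replace the potentials at the good sites one at a time. At every stage, the potential at each $l\in B$ has the form $U_l+s\xi_l$, where the $\xi_l$ are independent standard normal variables, independent of the $U_l$, and $\im U_l\leq0$.

Consider the step at a good site $j$. Let $G$ be the resolvent at $z$ of the current matrix with site $j$ removed, and write $a=a_j$. By Schur's formula, the trace depends on the potential $v$ at $j$ only through the term $\mathsf r/(v-\Sigma)$, where
\[
\Sigma=z-A_{jj}+a^*Ga,\qquad\mathsf r=Q_{jj}+\sum_{l\neq j}Q_{ll}(Ga)_l(a^*G)_l .
\]
The change in this step is therefore the conditional mean of $\mathsf r\,\delta(\Sigma)$. This product is bounded and holomorphic when the other potentials lie in the closed lower half-plane. We apply \eqref{shift} to the variables $\xi_l$, $l\in B\setminus\{j\}$, with
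\[
\gamma=|I|^{-1/2}\one_{I\setminus\{j\}}+h\,\gamma^{a\one_B}.
\]
The cost is $e^{|\gamma|_2^2/2s^2}\leq e^{(1+h^2)/s^2}\leq C\eta^{-1/4}$.

After the shift, \eqref{ward} and the Cauchy--Schwarz inequality give $|\mathsf r|\leq|I|^{1/2}(1+\im\Sigma)$. Write $a=a\one_B+b$. By \eqref{gammaa} and \eqref{good}, we have $[a\one_B]_\gamma\leq h$, so \eqref{ward2} gives
\[
|\Sigma|\leq|z|+h+\big(h^{1/2}+|b^*Gb|^{1/2}\big)^2\leq|z|+3h+2|b^*Gb| .
\]
If $|b^*Gb|\leq1$ and $\eta$ is small, this is at most $\kappa\sqrt{\log(1/\eta)}$. Thus, by \eqref{onesite},
\[
|\mathsf r\,\delta(\Sigma)|\leq|I|^{1/2}\big(\eta^M+\eta^{1/2}\one_{|b^*Gb|>1}\big).
\]
Now take the full expectation. If $p=0$, then $b=0$. Otherwise, note that $\gamma$ and the set of good sites depend only on entries of $A$ with both indices in $B$. We may therefore apply Lemma \ref{lem:far} with $O=\Lambda\setminus B$, conditionally on everything except $b$ and $V\one_O$. It shows that the indicator has mean at most $Cp$. Summing over $j\in I$ proves the lemma.
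\end{proof}

\section{Proof of Proposition \ref{prop:cov}: part 1}\label{sec:A}

We start with two observations which apply in both cases, and then we treat case (A).

\begin{lemma}\label{lem:mart}
Let $q\geq2$ and $1/q+1/q'=1$, and suppose that $\|\Phi-\Phi^{(k)}\|_q\leq1$ for all $k$. For $B\subset B'\subset\Lambda$ and any bounded random variable $W$,
\[
\big|\E\big[(\E_BW-\E_{B'}W)\,\Phi\big]\big|\leq C_q\,|B'|^{1/2}\,\|\E_BW-\E W\|_{q'} .
\]
\end{lemma}
\begin{proof}
By independence, $\E_{B_1}\E_{B_2}=\E_{B_1\cup B_2}$. If $B'=\{k_1,\ldots,k_m\}$, then $\Phi-\E_{B'}\Phi=\sum_jD_j$, where
\[
D_j=\E_{\{k_1,\ldots,k_{j-1}\}}(1-\E_{\{k_j\}})(\Phi-\Phi^{(k_j)}),\qquad\|D_j\|_q\leq2 .
\]
In reverse order, the $D_j$ are martingale differences. Burkholder's inequality \cite{Burkholder}, in the form $\|\sum_jD_j\|_q\leq C_q(\sum_j\|D_j\|_q^2)^{1/2}$, gives $\|\Phi-\E_{B'}\Phi\|_q\leq C_q|B'|^{1/2}$.

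The variable $\E_BW-\E_{B'}W=(1-\E_{B'})(\E_BW-\E W)$ is orthogonal to $\E_{B'}\Phi$, so H\"older's inequality gives the claim.
\end{proof}

Next, the average of $\pi^{-1}\im G_{kk}(E+iy)$ over $V_k$ is the Poisson integral of $\rho$ at the point $\Sigma_k(E+iy)$. It converges boundedly to $w_k$ as $y\downarrow0$. Hence, if $Q$ is a real diagonal matrix supported on $B$ and $W=\sum_kQ_{kk}w_k$, then
\begin{equation}\label{limit}
\|\E_BW-\E W\|_1\leq\limsup_{y\downarrow0}\big\|\E_B\Tr QG(E+iy)-t_y\big\|_1
\end{equation}
for any deterministic complex numbers $t_y$.

Write $B(k,r)$ for the closed ball with center $k$ and radius $r$.

\begin{lemma}\label{lem:A}
In case (A), we have $\|\E_{B(k,r)}w_k-\E w_k\|_1\leq Cr^{-d-4}$ for $r\geq1$.
\end{lemma}
\begin{proof}
We may assume that $r$ is large. Apply Lemma \ref{lem:abs} with
\[
B=B(k,r),\qquad I=B(k,r-1),\qquad Q=\one_{\{k\}},\qquad\eta=r^{-1/2},\qquad M=5d+9 .
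\]
Then $p=0$, and every site of $I$ is good. With $\widetilde G=(\widetilde H-z)^{-1}$, we obtain
\[
\|\E_B(G_{kk}-\widetilde G_{kk})\|_1\leq Cr^{-d-4}.
\]
Let $I'=B(k,r-2)$, and let $G'$ be the resolvent at $z$ of the restriction of $\widetilde H$ to $I'$. The resolvent identity gives
\[
\widetilde G_{kk}-G'_{kk}=-\sum_{i\in I',\ l\in I\setminus I'}G'_{ki}A_{il}\widetilde G_{lk}.
\]
Only sites $i$ with $\dist(i,k)\geq r-3$ contribute, and $|\widetilde G_{lk}|\leq1/\eta$ by \eqref{ward2}.

For a small constant $c$, conjugation by $e^{c\eta\dist(k,\cdot)}$ changes the restricted matrix by at most $K^2(e^{c\eta}-1)\leq\eta/2$ in norm. Since $\|G'\|\leq1/\eta$, it follows that $|G'_{ki}|\leq2\eta^{-1}e^{-c\eta\dist(i,k)}$. Therefore
\[
|\widetilde G_{kk}-G'_{kk}|\leq Cr^{d+1}e^{-c\sqrt r}.
\]
As $\E_BG'_{kk}$ is deterministic, \eqref{limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov} in case (A)]
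Take $q=2$. Since $0\leq w_k\leq1$, Lemma \ref{lem:A} gives $\|\E_{B(k,r)}w_k-\E w_k\|_2\leq Cr^{-d/2-2}$. We have the finite telescoping sum
\[
w_k-\E w_k=(w_k-\E_{B(k,1)}w_k)+\sum_{r=1}^\infty\big(\E_{B(k,r)}w_k-\E_{B(k,r+1)}w_k\big).
\]
By Lemma \ref{lem:mart}, with $B=\emptyset$ for the first term, $|\Cov(w_k,\Phi)|\leq C+C\sum_rr^{-2}$. It remains to sum over $k$.
\end{proof}

\section{Proof of Proposition \ref{prop:cov}: part 2}\label{sec:B}

We now turn to case (B). The resolvent no longer decays exponentially, and there are bad sites because the entries of $A$ are unbounded. We first estimate the effect of the exterior on an absorbing block, in the trace norm $\|\cdot\|_{\rm tr}$. It is essential that the bound contains only the first power of $1/\gamma$.

\begin{lemma}\label{lem:trace}
Let $X$, $Y$ and $\mathsf A$ be independent random matrices indexed by $I\times I$, $O\times O$ and $I\times O$. Suppose that each of $X$ and $Y$ is the sum of a Hermitian matrix and an independent real diagonal matrix whose entries are independent, with densities at most $1/s$. Suppose that the entries of $\mathsf A$ are independent and centered, with deterministic moduli, and let $\theta_l=\sum_{i\in I}|\mathsf A_{il}|^2$. Then, for every number $\gamma\in(0,1]$,
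\[
\E\big\|(X-i\gamma-\mathsf AY^{-1}\mathsf A^*)^{-1}-(X-i\gamma)^{-1}\big\|_{\rm tr}\leq\frac{C_s}\gamma\log\frac2\gamma\ \sum_{l\in O}\omega(\theta_l).
\]
\end{lemma}
\begin{proof}
The matrix $Y$ is almost surely invertible. Write $\mathsf AY^{-1}\mathsf A^*=\Xi Z\Xi^*$, where $Z=\theta^{1/2}Y^{-1}\theta^{1/2}$ and $\Xi_{il}=\mathsf A_{il}\theta_l^{-1/2}$, with $\Xi_{il}=0$ if $\theta_l=0$.

We first count the large eigenvalues of $Z$. The multiplicity of $1/t$ as an eigenvalue of $Z$ is $\dim\ker(Y-t\theta)$. Each ordered eigenvalue of $Y-t\theta$ is nonincreasing in $t$ and has finitely many zeros, hence at most one. If $n_-$ denotes the number of negative eigenvalues and $\zeta_j$ are the eigenvalues of $Z$, it follows that
\[
\#\{j:|\zeta_j|>\lambda\}\leq n_-(Y-\theta/\lambda)-n_-(Y+\theta/\lambda),\qquad\lambda>0 .
\]
We pass between the two matrices on the right by changing one diagonal entry at a time. At site $l$, the value of $n_-$ changes by at most $1$. It changes only if $Y_{ll}$ lies in an interval of length $2\theta_l/\lambda$ determined by the other entries. The right-hand side therefore has mean at most $C_s\sum_l\min(1,\theta_l/\lambda)$.

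Split $Z=Z_1+Z_2$ into its spectral parts with $|\zeta_j|>1$ and $|\zeta_j|\leq1$. Integrating over $\lambda\in(0,1)$ gives
\begin{equation}\label{Zbound}
\E\big[\rank Z_1+\|Z_2\|_{\rm tr}\big]=\E\sum_j\min(1,|\zeta_j|)\leq C_s\sum_l\omega(\theta_l).
\end{equation}

Let $P=(X^2+\gamma^2)^{-1/4}$ and $T=P\,\Xi Z_2\Xi^*P$. The proof of Lemma \ref{lem:avg} shows that the mean spectral measure of $X$ at any site has density at most $1/s$. Hence $\E(P^2)_{ii}\leq C_s\log(2/\gamma)$. By independence, and since $\sum_i|\Xi_{il}|^2\leq1$,
\begin{equation}\label{Tbound}
\begin{split}
\E\|T\|_{\rm tr}\leq\E\Tr\big(P\,\Xi|Z_2|\Xi^*P\big)&=\sum_{i,l}|\Xi_{il}|^2\,\E(P^2)_{ii}\,\E|Z_2|_{ll}\\
&\leq C_s\log\frac2\gamma\ \E\|Z_2\|_{\rm tr}.
\end{split}
\end{equation}
Split $T=T_1+T_2$ spectrally, so that $\|T_2\|\leq\frac12$ and $\rank T_1\leq2\|T\|_{\rm tr}$. We have $X-i\gamma=P^{-1}\mathsf UP^{-1}$ with $\mathsf U$ unitary. Consider the intermediate resolvent
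\[
G_2=(X-i\gamma-P^{-1}T_2P^{-1})^{-1}=P(\mathsf U-T_2)^{-1}P .
\]
Since $\|P\|^2\leq1/\gamma$, we have $\|G_2-(X-i\gamma)^{-1}\|_{\rm tr}\leq2\|T\|_{\rm tr}/\gamma$. The difference between $G_2$ and $(X-i\gamma-\Xi Z\Xi^*)^{-1}$ has norm at most $2/\gamma$ and rank at most $\rank Z_1+\rank T_1$. The lemma now follows from \eqref{Zbound} and \eqref{Tbound}.
\end{proof}

\begin{lemma}\label{lem:B}
In case (B), there is $c_0\in(0,\frac12)$, depending only on $K$, such that the following holds. Let $I$ be a nonempty interval with at most $R$ sites, let $B=\{l:\dist(l,I)\leq R\}$, and let $W_I=\sum_{k\in I}w_k$. Then
\[
\|\E_BW_I-\E W_I\|_1\leq CR^{1/2-c_0}.
\]
\end{lemma}
\begin{proof}
We may assume that $R$ is large. Apply Lemma \ref{lem:abs} with $Q=\one_I$, $\eta=R^{-1/3}$ and $M=4$. By the concavity of $\omega$, we have $p\leq C\sum_{r>R}\omega(r^{-2})\leq CR^{-1}\log R$. Hence
\begin{equation}\label{B1}
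\Big\|\E_B\Tr\one_I\big((H-z)^{-1}-(\widetilde H-z)^{-1}\big)\Big\|_1\leq CR^{5/12}\log R .
\end{equation}
Let $O=\Lambda\setminus I$, and set
\[
F=\Tr\one_I(\widetilde H-z)^{-1}-\Tr(\widetilde H_{II}-z)^{-1}.
\]
The second trace depends only on variables which are averaged by $\E_B$, so its conditional mean is deterministic. By \eqref{limit} and \eqref{B1}, it remains to estimate $\limsup_{y\downarrow0}\|\E_BF\|_1$.

Let $N_{\rm bad}$ be the number of bad sites, and put $\gamma=\min(\eta,N_{\rm bad}^{-1/2})\geq R^{-1/2}$. By \eqref{row}, a given site is bad with probability at most $Ce^{-ch^2}$, which is bounded by a constant times a negative power of $R$. Therefore, for some $c_1>0$,
\begin{equation}\label{gammabound}
\|\gamma^{-1}\|_2^2\leq R^{2/3}+\E N_{\rm bad}\leq CR^{1-2c_1}.
\end{equation}

We now average $F$ over the potentials on $I$, with everything else fixed, and make the absorption equal to $\gamma$ at every site of $I$. At the bad sites, we shift the contours by $-i\gamma$ using \eqref{shift}, at a total cost of at most $e^{1/2}$. At the good sites, we replace $-i\eta$ by $-i\gamma+(\eta-\gamma)\mathsf C_j$, with independent standard Cauchy variables $\mathsf C_j$. By the Poisson formula, this does not change the mean of a bounded holomorphic function.

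The block $\widetilde H_{II}-E$ then becomes $X-i\gamma$, with $X$ Hermitian. Schur's formula and bounded convergence give
\[
\limsup_{y\downarrow0}\|\E_BF\|_1\leq e^{1/2}\,\E\big\|(X-i\gamma-A_{IO}Y^{-1}A_{OI})^{-1}-(X-i\gamma)^{-1}\big\|_{\rm tr},\qquad Y=H_{OO}-E .
\]
Condition on $A_{II}$ and on the moduli of the entries of $A_{IO}$. This fixes $\gamma$ and the set of good sites. The entries of $A_{IO}$ remain independent, and they are centered by symmetry. Thus $X$, $Y$ and $A_{IO}$ satisfy the hypotheses of Lemma \ref{lem:trace}. With $\theta_l=\sum_{i\in I}|A_{il}|^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{B2}
\limsup_{y\downarrow0}\|\E_BF\|_1\leq C\log R\ \|\gamma^{-1}\|_2\sum_{l\in O}\|\omega(\theta_l)\|_2 .
\end{equation}
If $\dist(l,I)=r$, then $\|\theta_l\|_2\leq Ct_r$, where $t_r=\min(r^{-1},Rr^{-2})$. Concavity gives $\omega(\theta_l)\leq\omega(t_r)(1+\theta_l/t_r)$. There are at most two sites at each distance $r$, so
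\[
\sum_{l\in O}\|\omega(\theta_l)\|_2\leq C\sum_{r\geq1}\omega(t_r)\leq C\log^2R .
\]
By \eqref{gammabound}, the right-hand side of \eqref{B2} is at most $CR^{1/2-c_1}\log^3R$. We may thus take $c_0=\frac12\min(c_1,\frac1{12})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov} in case (B)]
Take $q=2/c_0$. Interpolating Lemma \ref{lem:B} with the bound $0\leq W_I\leq R$, we obtain
\begin{equation}\label{interp}
\|\E_BW_I-\E W_I\|_{q'}\leq CR^{1/2-c_0/2}.
\end{equation}
For $m\geq0$, partition $\{0,\ldots,N-1\}$ into the nonempty intervals $[j2^m,(j+1)2^m)\cap[0,N)$. For such an interval $I$, let $B_m(I)=\{l:\dist(l,I)\leq2^m\}$, and let $\widehat I$ be the interval of level $m+1$ which contains $I$. Then $B_m(I)\subset B_{m+1}(\widehat I)$, and the latter set has at most $6\cdot2^m$ sites. Telescoping gives
\[
\sum_k(w_k-\E w_k)=\sum_k\big(w_k-\E_{B_0(\{k\})}w_k\big)+\sum_{m:\,2^m<N}\ \sum_{I\text{ of level }m}\big(\E_{B_m(I)}W_I-\E_{B_{m+1}(\widehat I)}W_I\big).
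\]
There are at most $2N/2^m$ intervals of level $m$ in this sum. By Lemma \ref{lem:mart} and \eqref{interp},
\[
\Big|\Cov\Big(\sum_kw_k,\Phi\Big)\Big|\leq CN+C\sum_{m\geq0}\frac N{2^m}\,2^{m/2}\,2^{m(1-c_0)/2}\leq CN .\qedhere
\]
\end{proof}

\appendix
\section{The one-site approximation problem}\label{app}

Here we prove Lemma \ref{lem:onesite}. We first construct $U$ for an arbitrary $s\in(0,\frac12)$, and we choose $s$ at the end. The constants $C$ and $c$ in this appendix are absolute. Let $\sigma^2=1-s^2$, and let $\rho_\sigma$ be the centered normal density with variance $\sigma^2$.

\paragraph{Deconvolution.}
The Stieltjes transform of $\rho_\sigma$ extends from the upper half-plane to the entire function
\[
\mathsf m(\zeta)=i\int_0^\infty e^{i\zeta t-\sigma^2t^2/2}\,dt .
\]
Two integrations by parts give $|\mathsf m'(\zeta)|\leq C/(1+|\zeta|^2)$ for $\im\zeta\geq-1$. The real function $\widehat\rho(x)=\pi^{-1}\im\mathsf m(x-i\eta)$ therefore satisfies
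\begin{equation}\label{close}
|\widehat\rho(x)-\rho_\sigma(x)|\leq\frac{C\eta}{1+x^2}.
\end{equation}
By Fourier inversion, its Fourier transform is $e^{\eta|t|-\sigma^2t^2/2}$. It follows that $\int\widehat\rho=1$ and
\begin{equation}\label{deconv}
\int\frac{\widehat\rho(x)\,dx}{x-i\eta-\Sigma}=\mathsf m(\Sigma),\qquad\im\Sigma>0 .
\end{equation}
However, $\widehat\rho$ is negative for large $|x|$, so it is not a probability density.

\paragraph{Matching moments at infinity.}
Let $L=\frac1{10}\sqrt{\log(1/\eta)}$, and take $\eta$ so small that $L\geq1$. We have $\rho_\sigma\geq c\,\eta^{1/10}$ on $[-2L,2L]$. The signed measure
\[
\tau(dx)=(\widehat\rho(x)-\rho_\sigma(x))\one_{|x|>2L}\,dx
\]
has total variation at most $C\eta$ by \eqref{close}.

Let $p_0,p_1,\ldots$ be the orthonormal Legendre polynomials on $[\frac12,1]$. They satisfy $|p_k|\leq C^{k+1}$ on $[-1,1]$. With $\ell=\lceil c\log(1/\eta)\rceil$, define
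\[
\tau'(dx)=\sum_{k=0}^\ell\Big(\int p_k(L/x')\,\tau(dx')\Big)p_k(L/x)\,\frac L{x^2}\,\one_{[L,2L]}(x)\,dx .
\]
For a small enough $c$ and all small $\eta$, both the density and the total variation of $\tau'$ are bounded by $\eta^{3/4}$. The substitution $t=L/x$ shows that $\tau$ and $\tau'$ give the same integral to every polynomial in $1/x$ of degree at most $\ell$.

Thus $\nu=\tau-\tau'$ is supported on $|x|\geq L$, has total variation $\|\nu\|\leq2\eta^{3/4}$, and satisfies $\int x^{-k}\nu(dx)=0$ for $0\leq k\leq\ell$. Expanding a geometric series, we get
\begin{equation}\label{small}
\left|\int\frac{\nu(dx)}{x-\zeta}\right|\leq2\|\nu\|\Big(\frac{|\zeta|}L\Big)^\ell,\qquad|\zeta|\leq L/2 .
\end{equation}
The measure $\widehat\rho(x)\,dx-\nu(dx)$ has mass $1$. Its density equals $\rho_\sigma$ outside $[-2L,2L]$, and is at least $c\,\eta^{1/10}-C\eta-\eta^{3/4}>0$ on that interval. It is therefore a probability measure, and we take it as the law of $U$.

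\paragraph{Proof of \eqref{onesite}.}
The density $\rho$ is the convolution of $\rho_\sigma$ with the law of $s\xi$. By \eqref{deconv},
\begin{equation}\label{deltaformula}
\delta(\Sigma)=\E\int\frac{\nu(dx)}{x-(\Sigma+i\eta-s\xi)}.
\end{equation}
For $\im\zeta>0$, we have $|\E(s\xi-\zeta)^{-1}|\leq\min(C/s,1/\im\zeta)$. Hence, for every $\Sigma$ in the upper half-plane,
\[
(1+\im\Sigma)|\delta(\Sigma)|\leq Cs^{-1}\eta^{3/4}\leq\eta^{1/2},
\]
once $\eta$ is small in terms of $s$.

Given $M$, choose $\varrho\in(0,\frac12)$ such that $\varrho^\ell\leq\eta^{M+1}$ for all small $\eta$, and set $\kappa=\varrho/30$. Then choose $s$ so small that
\[
\PP(|s\xi|>\varrho L/3)\leq2e^{-\varrho^2L^2/18s^2}\leq2\eta^{M+2}.
\]
Suppose that $|\Sigma|\leq\kappa\sqrt{\log(1/\eta)}=\varrho L/3$, and that $\eta\leq\varrho L/3$. When $|s\xi|\leq\varrho L/3$, the integral in \eqref{deltaformula} has modulus at most $2\|\nu\|\varrho^\ell$ by \eqref{small}. Otherwise it has modulus at most $\|\nu\|/\eta$. We conclude that
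\[
(1+\im\Sigma)|\delta(\Sigma)|\leq4(1+L)\|\nu\|\,\eta^{M+1}\leq\eta^M
\]
for small $\eta$. This proves Lemma \ref{lem:onesite}.\qed

\end{document}
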